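# Learning Finite-State Zero-Delay Codes for Markov Sources with the Optimal Memory Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov source with $m$ letters is to be coded without delay over a noiseless channel with $M<m$ symbols. Cregg, Linder, and Yüksel showed that quantized Q-learning approaches the optimal average distortion when the source is irreducible, aperiodic, and stationary. Their theorem gives no rate, and their codes track a real-valued belief. We give a model-based algorithm that needs none of these hypotheses. It returns a deterministic, time-invariant code that is within $\epsilon$ of the optimum for every initial distribution and has $\epsilon^{-r/2-o(1)}$ states, where $r=\lfloor (m-M)/2\rfloor$. For an unknown irreducible source, one training sequence of length $O(\epsilon^{-2})$ suffices. We also prove that the exponent $r/2$ cannot be lowered, even with arbitrary encoders and time-varying decoders.

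## I. Introduction

### A. Zero-Delay Lossy Coding

Let $\{X_t\}_{t\ge0}$ be a Markov chain on an alphabet $\mathbb X$ of size $m$, with transition matrix $P$ and initial distribution $\pi_0$. The channel alphabet is $\mathcal M=\{1,\dots,M\}$, where $2\le M<m$. The reproduction alphabet $\hat{\mathbb X}$ is finite, and the distortion measure is $d:\mathbb X\times\hat{\mathbb X}\to[0,1]$.

A *code* $\gamma$ sends a symbol $q_t\in\mathcal M$ that is a function of $X_{[0,t]}=(X_0,\dots,X_t)$. It outputs a reproduction $\hat X_t$ that is a function of $q_{[0,t]}$. Its average distortion and the optimal average distortion are
$$J(\pi_0,\gamma)=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbf E\,d(X_t,\hat X_t),\qquad J^*(\pi_0)=\inf_\gamma J(\pi_0,\gamma).$$

A *$K$-state code* has a state $S_t$ in a set of size $K$, a fixed initial state, and time-invariant deterministic rules
$$q_t=Q_{S_t}(X_t),\qquad \hat X_t=\hat x_{S_t,q_t},\qquad S_{t+1}=S_t\cdot q_t .$$
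Thus it is given by three finite tables. Our converse covers the larger class of codes with a *$K$-state decoder*. In such a code the reproduction and next-state rules may depend on $t$, and the encoder is unrestricted.

*Notation.* We write $(Pf)(x)=\sum_{x'}P(x'|x)f(x')$. Inequalities between functions are pointwise. The letters $c,C$ denote positive constants that may change from line to line. Throughout,
$$r=\left\lfloor\frac{m-M}{2}\right\rfloor .$$

### B. Literature Review

The structure of optimal zero-delay codes was found by Witsenhausen [2] and by Walrand and Varaiya [3]. Finite-state systems were studied by Gaarder and Slepian [4]. For irreducible aperiodic sources, Wood, Linder, and Yüksel [5] proved that an optimal stationary policy exists. They also obtained $\epsilon$-optimal periodic codes with period $O(1/\epsilon)$. Storing the channel symbols of one period takes $\exp(O(1/\epsilon))$ states.

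The closest work is that of Cregg, Linder, and Yüksel [1]. Their main result, Theorem 2, concerns an irreducible aperiodic source started from its invariant distribution. It states that quantized Q-learning yields an $\epsilon$-optimal policy once the discount factor is close enough to one and the belief grid is fine enough. Neither requirement is quantified. The policy updates the exact belief, so it needs $P$ and has no finite bound on its number of states.

Cregg, Alajaji, and Yüksel [6] later introduced sliding window codes, which allow any initialization and noisy channels with feedback. Their explicit bounds require Dobrushin coefficient conditions, and their rate depends on those coefficients.

For partially observed Markov decision processes, Yu and Bertsekas [7] studied near-optimality of finite-state controllers under the average cost. Demirci, Kara, and Yüksel [8] gave average cost error bounds under a contraction assumption on the filter. For discounted problems, Kutay, Eryilmaz, and Shroff [9] recently proved a Fano-type memory converse, and an upper bound under a stability condition. To our knowledge, no earlier work gives a polynomial bound on the number of states for all Markov sources, or determines the exponent.

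We use several known ideas:

- Controller states are represented by cost vectors, as in Smallwood and Sondik [10] and Hansen [11].
- Poupart and Boutilier [12] replace a controller state by a random mixture of other states.
- The coupling in Lemma 1 follows [5], which builds on Borkar [13].
- Lemma 4 rests on the polytope approximation of Dudley [14] and of Bronshtein and Ivanov [15].
- One round of Lemma 5 is an application of the Shapley–Folkman lemma [16].
- Lemma 7 uses Garsia's norm argument for Bernoulli convolutions [17].

### C. Contributions

- We design $\epsilon$-optimal codes with $\epsilon^{-r/2-o(1)}$ states for every Markov source and every initial distribution (Theorem 1). No irreducibility, aperiodicity, or filter stability is assumed.
- We give a finite-sample guarantee when the source is unknown (Theorem 2).
- We prove that $r/2$ is the exact worst-case exponent (Theorem 3).
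- Randomization can matter greatly for finite-state machines [18]. We show that here it can be removed at a subpolynomial cost in states, by iterating Shapley–Folkman rounding (Lemma 5).

Section II states the algorithm and the results. Sections III and IV construct the code, and Section V constructs the source used in the converse. Section VI proves the theorems, and Section VII concludes. Two geometric facts are proved in the appendices.

## II. Near-Optimal Design of Finite-State Codes

The algorithm receives a transition matrix $\hat P$, which may be $P$ or an estimate of it, and an integer $n\ge2$. Put $\epsilon=1/n$ and $\beta=1-\epsilon$.

A *phase* is a cyclic class of a closed communicating class of $\hat P$. We write $\Phi^+$ for the phase that follows $\Phi$. For an irreducible aperiodic matrix, the only phase is $\mathbb X$.

A *cost vector* is a real function on a phase. Given $\hat x_1,\dots,\hat x_M\in\hat{\mathbb X}$ and cost vectors $\alpha_1,\dots,\alpha_M$ on $\Phi^+$, their *backup* is
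$$\alpha(x)=\Big\lceil\min_{q\in\mathcal M}\big\{d(x,\hat x_q)+\beta(\hat P\alpha_q)(x)\big\}\Big\rceil_\epsilon,\qquad x\in\Phi, \tag{1}$$
where $\lceil\cdot\rceil_\epsilon$ rounds up to a multiple of $\epsilon$.

**Algorithm 1: Design of a finite-state code.** Run Steps 1–4 on each closed class of $\hat P$.

1. Start with the constant vector $2n$ on each phase, and add backups until no new vector appears. The minimal vectors are the states of a large code (Section III).
2. Select $O(n^{r/2})$ of these states as *anchors* (Lemma 4).
3. From each anchor, follow the large code along a finite tree whose leaves return to random anchors (Section IV-A).
4. Apply Lemma 5 $\lceil\sqrt{\log_2n}\,\rceil$ times, and then fix all transitions (Section IV-B).
5. Join the resulting codes by a start-up routine that identifies the phase (Section VI).

Let $\kappa$ be the smallest positive entry of $\hat P$, and let
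$$\Delta=\max_x\tfrac12\big\|P(\cdot|x)-\hat P(\cdot|x)\big\|_1 .$$

**Theorem 1 (Design).** *There is a constant $C$, depending only on $m$, $M$, and $\kappa$, with the following property. Algorithm 1 returns a $K$-state code $\gamma_n$ with*
$$K\le n^{r/2}\exp\big(C\sqrt{\log n}\big),$$
*and with $K\le C\log n$ if $r=0$. For every $P$ with the same zero entries as $\hat P$, and every $\pi_0$,*
$$J(\pi_0,\gamma_n)\le J^*(\pi_0)+C\Big(\frac1n+\Delta\Big).$$
*For fixed $m,M,\kappa$, the number of arithmetic operations is polynomial in $n$ and $|\hat{\mathbb X}|$.*

Taking $\hat P=P$ covers every Markov source. If $P$ is unknown, we use the empirical transition matrix.

**Theorem 2 (Learning).** *Let $P$ be irreducible, with any period. Let $\hat P$ be the empirical transition matrix of one training sequence with $N$ transitions and an arbitrary start. There is a constant $C$, depending only on $m$, $M$, and the smallest positive entry of $P$, with the following property. If $0<\delta<1$ and $N\ge C\log(2/\delta)$, then with probability at least $1-\delta$, for all $n$ and $\pi_0$, the code $\gamma_n$ obeys the state bounds of Theorem 1 and*
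$$J(\pi_0,\gamma_n)\le J^*(\pi_0)+C\left(\frac1n+\sqrt{\frac{\log(2/\delta)}{N}}\right).$$

**Theorem 3 (Converse).** *Let $r\ge1$ and $\eta>0$. There are an $m\times m$ transition matrix $P$ with positive entries, a distortion measure with $|\hat{\mathbb X}|=2M$, and $c>0$ with the following property. For every $K$ and $\pi_0$, every code $\gamma$ with a $K$-state decoder satisfies*
$$J(\pi_0,\gamma)\ge J^*(\pi_0)+cK^{-2/r-\eta}.$$

Let $K^*(\epsilon)$ be the least $K$ for which some $K$-state code is within $\epsilon$ of $J^*(\pi_0)$. Theorems 1 and 3 immediately give the following.

**Corollary 1.** *For all $2\le M<m$,*
$$\sup_{P,\pi_0,\hat{\mathbb X},d}\ \limsup_{\epsilon\downarrow0}\frac{\log K^*(\epsilon)}{\log(1/\epsilon)}=\frac12\left\lfloor\frac{m-M}2\right\rfloor .$$

*Remarks.*

(a) The finite-alphabet experiment in [1] has $m=8$. There the exponent is $3/2$ for $M=2$ and $1/2$ for $M=6$. A belief grid of mesh $\epsilon$ has about $\epsilon^{-7}$ points.

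(b) The exponent has a simple explanation. A quantizer with $M$ nonempty cells has at most one cell with more than $r+1$ letters. Long runs through largest cells are rare, so memory needs to be compressed only after a small cell is reported. At that moment the posterior has dimension at most $r$. Convexity then makes the error quadratic in the mesh.

(c) Algorithm 1 is model-based. We do not claim these rates for the Q-learning algorithm of [1].

## III. Value Iteration on Cost Vectors

In Sections III and IV, $\hat P$ is irreducible on at most $m$ letters, and some phase has at least two letters. The matrix $P$ has the same zero entries. Constants depend only on $m,M,\kappa$.

Choose a multiple $k_0$ of the period such that $\hat P^{k_0}(x'|x)>0$ whenever $x$ and $x'$ are in the same phase. There are finitely many zero patterns, so $k_0$ can be bounded in terms of $m$. These entries of $\hat P^{k_0}$ are at least $\theta=\kappa^{k_0}$, and $\theta\le1/2$.

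### A. The Large Code

**Lemma 1.** *Step 1 yields a number $g$ and a finite set $\mathcal A$ of cost vectors, with at least one on each phase. All entries lie in $[0,B]$, where $B=4k_0/\theta+2m$. Moreover:*

*(i) Each $\alpha\in\mathcal A$ on $\Phi$ has a quantizer $Q_\alpha:\Phi\to\mathcal M$, reproductions $\hat x_{\alpha,q}$, and successors $\alpha\cdot q\in\mathcal A$ on $\Phi^+$, such that*
$$\alpha(x)\ge d(x,\hat x_{\alpha,q})-g+\big(\hat P(\alpha\cdot q)\big)(x)\quad\text{when }q=Q_\alpha(x). \tag{2}$$

*(ii) For any $\hat x_1,\dots,\hat x_M$ and any $\alpha_1,\dots,\alpha_M\in\mathcal A$ on $\Phi^+$, some $\alpha\in\mathcal A$ on $\Phi$ satisfies*
$$\alpha(x)\le d(x,\hat x_q)-g+(B+1)\epsilon+(\hat P\alpha_q)(x)\quad\text{for all }x\in\Phi,\ q\in\mathcal M. \tag{3}$$

*Proof.* Let $\mathcal V$ be the set generated in Step 1. By induction, every backup has entries in $\epsilon\mathbb Z\cap[0,2n-1]$. Hence $|\mathcal V|\le m(2n^2+1)^m$, and the step terminates.

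For $x,x'$ in one phase, let $\operatorname{osc}(x,x')$ be the maximum of $\alpha(x)-\alpha(x')$ over the vectors of $\mathcal V$ on that phase. It is nonnegative, and it vanishes when $x=x'$. In (1), use at $x$ the symbol that is optimal at $x'$. This gives
$$\operatorname{osc}(x,x')\le2+\mathbf E\operatorname{osc}(X_1,X_1'),$$
where $X,X'$ are independent $\hat P$-chains started at $x,x'$. The chains meet in each block of $k_0$ steps with conditional probability at least $\theta$. Iterating until they meet gives $\operatorname{osc}\le B_0:=2k_0/\theta$.

Let $v$ be the smallest entry of any vector in $\mathcal V$. The vector containing it is at most $v+B_0$. A backup of copies of one vector raises the maximum by at most $2$. Therefore every phase carries a vector that is at most $v+B_0+2m$.

Now consider a vector that is minimal in the pointwise order on its phase. It has some entry at most $v+B_0+2m$. By the bound on $\operatorname{osc}$, all its entries lie in $[v,v+B]$.

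Let $\mathcal A$ consist of the minimal vectors with $v$ subtracted, and put $g=\epsilon(v+B)$. For a minimal vector $\alpha'$, before the subtraction,
$$\hat P\alpha'-g\le\beta\hat P\alpha'\le\hat P\alpha'-g+B\epsilon. \tag{4}$$

Each minimal vector is a backup, since the constant $2n$ exceeds every backup. Let $Q_\alpha(x)$ attain the minimum in (1), and replace each successor by a minimal vector below it. The left inequality in (4) gives (2). For (3), take a minimal vector below the backup of the given data, and use the right inequality in (4). ∎

Property (ii) shows that no code can do much better than $g$.

**Lemma 2.** *For the source $P$, every initial distribution, every code, and every $T$,*
$$\sum_{t<T}\mathbf E\,d(X_t,\hat X_t)\ge T\big(g-(B+1)\epsilon-B\Delta\big)-B .$$

*Proof.* Condition on $X_0$, so that the phase at each time is determined. To each channel word $w$ of length $t\le T$ we assign a vector $\alpha_w\in\mathcal A$ on the phase of time $t$. For length $T$ the choice is arbitrary. For a shorter word $w$, apply Lemma 1(ii) to the vectors $\alpha_{wq}$ and to the decoder's outputs on the words $wq$.

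Replacing $\hat P$ by $P$ in (3) costs at most $B\Delta$. Evaluate (3) at $w=q_{[0,t-1]}$, $x=X_t$, and $q=q_t$. By the Markov property,
$$\mathbf E\,\alpha_{q_{[0,t-1]}}(X_t)\le\mathbf E\,d(X_t,\hat X_t)-g+(B+1)\epsilon+B\Delta+\mathbf E\,\alpha_{q_{[0,t]}}(X_{t+1}).$$
Sum over $t<T$. ∎

### B. Cells and Words

Suppose a cell $Q_\alpha^{-1}(q)$ is empty while another cell has at least two letters. Move one of those letters to the empty cell, and copy its reproduction and successor. This preserves (2). We may therefore assume that exactly $\min(M,|\Phi|)$ cells are nonempty.

If $|\Phi|>M$, choose one symbol with a largest cell and call it the *main symbol* of $\alpha$. If $|\Phi|\le M$, no symbol is main.

We consider only words $w$ that pass through nonempty cells, and write $\alpha\cdot w$ for the state reached from $\alpha$. Define the matrix
$$W_{\alpha,w}(x,x')=\Pr\big(q_{[0,|w|-1]}=w,\ X_{|w|}=x'\mid X_0=x\big).$$
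Here the source has matrix $\hat P$, and the large code starts at $\alpha$.

**Lemma 3.** *Every cell of a symbol that is not main has at most $r+1$ letters. Every row sum of $W_{\alpha,w}$ is at most $\omega(|w|)$, where*
$$\omega(t)=(1-\theta)^{\lfloor t/k_0\rfloor-1}.$$

*Proof.* If $|\Phi|\le M$, each cell has at most one letter. Otherwise, a cell $A$ that is not main satisfies $2|A|+(M-2)\le m$. Hence $|A|\le r+1$.

The pair $(\alpha,w)$ prescribes a cell at each time before $|w|$. Fix a phase with at least two letters, and let $t_0<k_0$ be the first time it occurs. At each time $t_0+ik_0<|w|$ with $i\ge1$, the prescribed cell omits a letter of this phase. Given the path up to $k_0$ steps earlier, that letter occurs with probability at least $\theta$. There are at least $\lfloor|w|/k_0\rfloor-1$ such times. ∎

## IV. Reducing the Number of States

### A. Anchors and Trees

**Lemma 4.** *Let $A$ be a nonempty subset of a phase $\Phi$, with $|A|\le r+1$. There is a set $\mathcal N_A\subset\mathcal A$ of at most $Cn^{r/2}$ vectors on $\Phi^+$ with the following property. For every $\alpha\in\mathcal A$ on $\Phi^+$, some distribution $\nu$ on $\mathcal N_A$ satisfies*
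$$\sum_{\alpha'}\nu(\alpha')\,\hat P\alpha'\le\hat P\alpha+\epsilon\quad\text{on }A.$$
*If $|A|=1$, one vector suffices.*

*Proof.* If $A=\{x\}$, take a vector minimizing $(\hat P\alpha)(x)$. Otherwise, apply Lemma 9 in Appendix A to the points $(\hat P\alpha)|_A\in[0,B]^A$. ∎

The set of *anchors* is the union $\mathcal N$ of all the sets $\mathcal N_A$. It has at most $Cn^{r/2}$ elements and includes a vector on each phase.

Put $u=\lceil\sqrt{\log_2n}\,\rceil$. Let $\ell$ and $L$ be the least positive integers with
$$2m\,\omega(\ell)\le2^{-u},\qquad\omega(L)\le\epsilon. \tag{5}$$
Then $\ell\le Cu$ and $L\le C\log n$.

Start the large code at an anchor $\alpha$. Stop as soon as at least $\ell$ symbols have been sent and the last one was not main. Stop in any case after $\ell+L$ symbols. The stopping words are the *leaves* of the tree of $\alpha$, and their proper prefixes are its *interior nodes*. The matrices $W_{\alpha,w}$ of the leaves have row sums that add to one.

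An interior node of length at least $\ell$ is determined by its length and its first $\ell-1$ symbols. Hence there are at most $(L+1)M^\ell$ interior nodes.

We assign to each leaf $w$ a distribution $\nu_{\alpha,w}$ on the anchors that lie on the phase of $\alpha\cdot w$.

- If the last symbol of $w$ is not main, let $A$ be its cell. Take the distribution given by Lemma 4 for the vector $\alpha\cdot w$. The vector $W_{\alpha,w}f$ depends only on $(\hat Pf)|_A$, and is monotone in it. So replacing $\alpha\cdot w$ by the mixture increases $W_{\alpha,w}(\alpha\cdot w)$ by at most $\epsilon W_{\alpha,w}\mathbf 1$.
- If the last symbol is main, take a point mass at any anchor on the correct phase. The last $L$ symbols of such a leaf are determined by its first $\ell$. By Lemma 3, these leaves have total probability at most $\omega(L)\le\epsilon$ from every starting letter. Together they contribute an increase of at most $B\epsilon$.

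Summing over the leaves,
$$\sum_wW_{\alpha,w}\Big(\sum_{\alpha'}\nu_{\alpha,w}(\alpha')\,\alpha'-\alpha\cdot w\Big)\le(B+1)\epsilon. \tag{6}$$

### B. Removing the Randomization

Fixing the random transitions at this point could lose a constant amount of distortion. We first make the alternatives at each leaf nearly equal.

A *system* is a finite set $\mathcal S$ in which every element $s$ has:

- an anchor $\alpha_s$, and a cost vector $a_s$ on the same phase;
- for each leaf $w$ of the tree of $\alpha_s$, a distribution $\nu_{s,w}$ on the elements of $\mathcal S$ that lie on the phase of $\alpha_s\cdot w$.

Write $\nu[a]=\sum_{s'}\nu(s')a_{s'}$. We require that every $s$ satisfy
$$\alpha_s+\sum_wW_{\alpha_s,w}\big(\nu_{s,w}[a]-\alpha_s\cdot w\big)\le a_s+(B+1)\epsilon. \tag{7}$$
The *spread* of a system is the largest value of $\|a_{s'}-a_{s''}\|_\infty$ with $s',s''$ in the support of a single $\nu_{s,w}$.

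By (6), the set $\mathcal N$ with $a_s=\alpha_s=s$ is a system. Its spread is at most $B$.

**Lemma 5.** *From a system $\mathcal S$ of spread at most $\eta$, one can construct a system with at most $2^m|\mathcal S|$ elements and spread at most $2m\omega(\ell)\eta$. The two systems have the same anchors. Each new vector is within $m\omega(\ell)\eta$ of an old vector in the supremum norm.*

*Proof.* Fix $s$, and abbreviate $W_w=W_{\alpha_s,w}$. Consider the families of distributions $(\nu'_w)_w$ that satisfy
$$\operatorname{supp}\nu'_w\subset\operatorname{supp}\nu_{s,w},\qquad \sum_wW_w\nu'_w[a]=\sum_wW_w\nu_{s,w}[a].$$
They form a nonempty polytope. It is defined by nonnegativity, one normalization per leaf, and at most $m$ further linear equations. At a vertex, the number of positive coordinates is at most the number of equations. Thus we can choose the family so that
$$\sum_w\big(|\operatorname{supp}\nu'_w|-1\big)\le m .$$

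Draw $\sigma(w)\sim\nu'_w$ independently over the leaves. The random map $\sigma$ takes at most $2^m$ values, and at most $m$ of its coordinates are not constant. Put
$$\xi_s(\sigma)=\sum_wW_w\big(a_{\sigma(w)}-\nu'_w[a]\big).$$
This vector has mean zero. Every leaf has length at least $\ell$, so Lemma 3 gives $\|\xi_s(\sigma)\|_\infty\le m\omega(\ell)\eta$.

Do this for every $s$. The new elements are the pairs $(s,\sigma)$ for which $\sigma$ has positive probability. They have
$$\alpha_{(s,\sigma)}=\alpha_s,\qquad a_{(s,\sigma)}=a_s+\xi_s(\sigma).$$
At the leaf $w$, the element $(s,\sigma)$ moves to $(s',\sigma')$, where $s'=\sigma(w)$ and $\sigma'$ is drawn from the law constructed for $s'$.

The mean vector at this leaf is exactly $a_{\sigma(w)}$, because $\xi_{s'}$ has mean zero. Its alternatives differ by at most $2m\omega(\ell)\eta$. In passing from $s$ to $(s,\sigma)$, both sides of (7) increase by $\xi_s(\sigma)$. Hence (7) still holds. ∎

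The trees do not grow from one round to the next. This is what keeps the total cost subpolynomial.

**Proposition 1.** *Steps 2–4 give a code with at most $n^{r/2}\exp(C\sqrt{\log n})$ states, and at most $C\log n$ states if $r=0$. For each phase $\Phi$, it has a starting state such that, for the source $P$ with $X_0\in\Phi$ and all $T$,*
$$\sum_{t<T}\mathbf E\,d(X_t,\hat X_t)\le T\big(g+(2B+1)\epsilon+4B\Delta\big)+4B .$$

*Proof.* Apply Lemma 5 $u$ times. By (5), the resulting system has at most $2^{mu}|\mathcal N|$ elements and spread at most $2^{-u^2}B\le B\epsilon$. Each vector has moved in total by at most $\frac B4(1+\frac12+\cdots)=B/2$. Thus $-B/2\le a_s\le3B/2$.

Choose any $\sigma(s,w)\in\operatorname{supp}\nu_{s,w}$. Replacing $\nu_{s,w}[a]$ by $a_{\sigma(s,w)}$ increases the left side of (7) by at most $B\epsilon$.

The states of the code are the pairs $(s,w)$, where $w$ is an interior node of the tree of $\alpha_s$. In state $(s,w)$, the code uses the quantizer and reproductions of $\alpha_s\cdot w$. After symbol $q$, it moves to $(s,wq)$ if $wq$ is interior, and to $(\sigma(s,wq),\varnothing)$ if $wq$ is a leaf. Table entries for letters outside the current phase, and for symbols with empty cells, are arbitrary. The number of states is at most
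$$2^{mu}\,|\mathcal N|\,(L+1)M^\ell\le n^{r/2}\exp\big(C\sqrt{\log n}\big).$$

For any node $w$, interior or leaf, define
$$\varphi_{s,w}=\alpha_s\cdot w+\sum_{w':\,ww'\text{ a leaf}}W_{\alpha_s\cdot w,\,w'}\big(a_{\sigma(s,ww')}-\alpha_s\cdot ww'\big),$$
where the matrix of the empty word is the identity. These functions take values in $[-3B/2,5B/2]$.

Let $w$ be interior, and let $x$ lie in the cell of $q$. The sum in the definition of $\varphi_{s,w}$, evaluated at $x$, equals $\hat P$ applied to the corresponding sum for $wq$. Therefore (2) gives
$$\varphi_{s,w}(x)\ge d(x,\hat x_{\alpha_s\cdot w,q})-g+(\hat P\varphi_{s,wq})(x).$$
If $wq$ is a leaf and $s'=\sigma(s,wq)$, then (7) gives
$$\varphi_{s,wq}=a_{s'}\ge\varphi_{s',\varnothing}-(2B+1)\epsilon .$$
Replacing $\hat P$ by $P$ costs at most $4B\Delta$. Hence every state $z$ of the code, and every $x$ in its phase, satisfy
$$d(x,\hat x_{z,q})\le g+(2B+1)\epsilon+4B\Delta+\varphi_z(x)-(P\varphi_{z\cdot q})(x),\qquad q=Q_z(x).$$
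Start at any $(s,\varnothing)$ on $\Phi$, take expectations, and sum over time.

If $r=0$, every $\nu_{\alpha,w}$ is already a point mass, by Lemma 4. We then take $\ell=1$ and omit the rounds of Lemma 5. This leaves at most $C\log n$ states. ∎

## V. A Source That Requires Large Memory

Assume $r\ge1$. The notation introduced here is local to this section, Appendix B, and the proof of Theorem 3. Constants may depend on the source, but not on $K$ or on the code.

Each source letter will have an important part $Y_t$, which fills the channel, and a less important part $U_t$. The decoder must infer $U_t$ from the history of $Y$.

### A. The Source

Put $D=r+1$, fix an integer $k\ge3$, and let
$$\lambda=2^{-1/(Dk)},\qquad\rho=\frac{1-\lambda}{2D}.$$
Let $\mathcal Z$ be a set of $M-2$ extra symbols, and let $\mathcal Y=\{-1,1\}\cup\mathcal Z$. Choose $p\in(0,1/M]$ so small that
$$(1-(M-2)p)^{Dk(k+1)}\ge\tfrac12. \tag{8}$$

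For $t\ge1$, the variable $Y_t\in\mathcal Y$ is independent of $X_{[0,t-1]}$. It takes each value in $\mathcal Z$ with probability $p$, and the values $\pm1$ are equally likely. Thus every value has probability at least $p$.

If $Y_t\in\mathcal Z$, then $X_t=Y_t$ and we put $\xi_t=0\in\mathbb R^{\mathbb Z_D}$. Otherwise $X_t=(Y_t,U_t)$ with $U_t\in\mathbb Z_D$, and we put $\xi_t=\delta_{U_t}-\mathbf 1/D$. Here $\delta_i$ is the $i$th unit vector.

Let $\Pi\delta_i=\delta_{i+1}$ and $f=\delta_0-\delta_1$. Given $X_{[0,t-1]}$ and $Y_t=\pm1$, the law of $U_t$ is
$$\mathbf 1/D+\lambda\Pi\xi_{t-1}+\rho Y_tf. \tag{9}$$
All entries of this vector are positive.

This defines a positive transition matrix on $2r+M$ letters. If $m=2r+M+1$, split one letter into two equally likely copies with the same outgoing probabilities and distortions. The conditional laws above, which are all that we use, do not change.

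The reproduction is $\hat X_t=(\hat Y_t,\hat A_t)\in\mathcal Y\times\{-1,1\}$. The distortion is
$$d(X_t,\hat X_t)=\tfrac12\mathbf 1\{Y_t\ne\hat Y_t\}+\mu\big(1-\hat A_t\,\xi_t(1)\big),\qquad\mu=\frac{p(1-\lambda)}{16}.$$

Define $b_0=0$ and, for $t\ge1$,
$$b_t=\begin{cases}\lambda\Pi b_{t-1}+\rho Y_tf,&Y_t=\pm1,\\0,&Y_t\in\mathcal Z.\end{cases}$$
By induction, $\mathbf 1/D+b_t$ is a probability vector. Hence $\|\xi_t-b_t\|_1\le2$, and $Z_t:=b_t(1)$ satisfies $|Z_t|\le1$.

For any code, put
$$e_t=\Pr(\hat Y_t\ne Y_t),\qquad R_t=\mathbf E\big[|Z_t|-\hat A_tZ_t\big]\ge0 .$$

Given $q_{[0,t-1]}$, the decoder defines a map $q_t\mapsto\hat Y_t$ between two sets of size $M$. If this map is a bijection, let $q_t^\circ$ be the preimage of $Y_t$. Otherwise let $q_t^\circ=1$. We call $q_t^\circ$ the *honest symbol*.

In the first case, $q_t\ne q_t^\circ$ exactly when $\hat Y_t\ne Y_t$. In the second case, some value of $Y_t$ is never output, so an error has conditional probability at least $p$. Therefore
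$$\Pr(q_t\ne q_t^\circ)\le e_t/p,\qquad t\ge1. \tag{10}$$

The next lemma shows that using the channel to describe $U_t$ does not pay.

**Lemma 6.** *For every code and every $\pi_0$,*
$$J(\pi_0,\gamma)-J^*(\pi_0)\ge\limsup_{T\to\infty}\frac1T\sum_{t<T}\Big(\frac{e_t}4+\mu R_t\Big).$$

*Proof.* Let
$$\Gamma_t=\sum_{w\in\mathcal M^{t+1}}\big\|\mathbf E[(\xi_t-b_t)\mathbf 1\{q_{[0,t]}=w\}]\big\|_1 .$$
By (10), replacing $q_t$ by $q_t^\circ$ changes this sum by at most $4e_t/p$.

The symbol $q_t^\circ$ is a function of $(q_{[0,t-1]},Y_t)$. By (9), the conditional mean of $\xi_t-b_t$ given $(X_{[0,t-1]},Y_t)$ is $\lambda\Pi(\xi_{t-1}-b_{t-1})$ when $Y_t=\pm1$, and is zero otherwise. Since $Y_t$ is independent of the past, the triangle inequality gives
$$\Gamma_t\le\lambda\Gamma_{t-1}+4e_t/p .$$
Together with $\Gamma_0\le2$ and the choice of $\mu$, this yields
$$\mu\sum_{t<T}\Gamma_t\le C+\frac14\sum_{t<T}e_t .$$

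Since $\hat A_t$ is a function of $q_{[0,t]}$,
$$\Big|\mathbf E\,d(X_t,\hat X_t)-\frac{e_t}2-\mu\big(1-\mathbf E|Z_t|\big)-\mu R_t\Big|\le\mu\Gamma_t. \tag{11}$$
The variables $Z_t$ converge in distribution, so $J^\circ=\mu(1-\lim_t\mathbf E|Z_t|)$ exists. Summing (11) proves the claim with $J^\circ$ in place of $J^*(\pi_0)$.

Finally, the code that sends $Y_t$ and outputs $(Y_t,\operatorname{sign}Z_t)$, with $\operatorname{sign}0=1$, has $e_t=R_t=0$. By (11), its average distortion is $J^\circ$. Hence $J^*(\pi_0)\le J^\circ$. ∎

### B. The Cost of a Small Decoder

Future symbols will test the decoder's knowledge of $b_s$ against a random threshold. The following lemma, proved in Appendix B, shows that these thresholds are finely spread.

**Lemma 7.** *Let $H=2^h$, and let $F=\sum_{i<kh}2^{-i/k}\varepsilon_i$, where the $\varepsilon_i$ are independent uniform signs. There is $C_1=C_1(k)$ such that, for all large $h$,*
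$$\Pr(F\in I)\ge\frac{|I|}{2C_1}$$
*for every interval $I\subset[-1,1]$ with $|I|\ge C_1H^{-k}$.*

**Lemma 8.** *There is $C_2$ with the following property. Suppose $H=2^h$ satisfies $H^{k-2}\ge C_2K^{2/r}$, and put $L=Dkh$. For every code with a $K$-state decoder and every $s\ge kL$,*
$$\sum_{j=0}^rR_{s+L+j}+\frac{2D}p\sum_{i=s+1}^{s+L+r}e_i\ge cH^{-3}K^{-2/r}.$$

*Proof.* Taking $C_2$ large makes $h$ as large as we need. Let $S$ be the decoder's state after time $s$. For $t>s$, let $\hat A_t^\circ$ be the second component of its output if it receives only honest symbols after time $s$. This is a function of $S$ and $Y_{[s+1,t]}$.

We have $\hat A_t=\hat A_t^\circ$ unless $q_i\ne q_i^\circ$ for some $s<i\le t$. By (10), it suffices to prove
$$\sum_{t=s+L}^{s+L+r}\mathbf E\big[|Z_t|-\hat A_t^\circ Z_t\big]\ge cH^{-3}K^{-2/r}. \tag{12}$$

Let $\mathcal E$ be the event that $Y_i=\pm1$ for all $s-kL<i\le s+L+r$. By (8), $\Pr(\mathcal E)\ge1/(2H)$. The integrands in (12) are nonnegative, so we may restrict to $\mathcal E$. From now on we condition on $\mathcal E$. The $Y_i$ in this range are then independent uniform signs, and those after time $s$ are independent of $(S,b_s)$.

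*The loss controls a conditional variance.* Fix $t=s+L+j$ with $0\le j\le r$. Note that $\lambda^L=1/H$ and $\Pi^L$ is the identity. Also, $(\Pi^if)(1)$ equals $-1$ for $i\equiv0$, equals $1$ for $i\equiv1$, and is zero otherwise (mod $D$). Unrolling the recursion for $b_t$ gives $Z_t=V+N$, where
$$V=\lambda^jH^{-1}b_s(1-j),\qquad N=\rho(-F+\lambda F'+F'').$$
Here $F,F',F''$ are independent functions of $Y_{[s+1,t]}$. The variables $F$ and $F'$ collect the lags $i<L$ with $i\equiv0$ and $i\equiv1$, respectively, and both have the law in Lemma 7. The remaining lags give $|F''|\le2/H$.

Apply Lemma 7 first to the event $|F'|\le1/4$, and then to $F$. This gives
$$\Pr(-N\in I)\ge c|I|\quad\text{for intervals }I\subset[-\rho/2,\rho/2]\text{ with }|I|\ge\rho C_1H^{-k}. \tag{13}$$

Define
$$\psi_S(z)=\mathbf E\big[|V-z|\,\big|\,S\big]-\big|\mathbf E[V|S]-z\big| .$$
Conditioning on $S$ and $Y_{[s+1,t]}$ shows that
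$$\mathbf E\big[|Z_t|-\hat A_t^\circ Z_t\big]\ge\mathbf E\,\psi_S(-N).$$
The function $\psi_S$ is nonnegative and $2$-Lipschitz, and it vanishes outside $[-1/H,1/H]$. Direct integration gives $\int\psi_S(z)\,dz=\operatorname{Var}(V|S)$.

Partition $[-\rho/2,\rho/2]$ into intervals with lengths between $\rho C_1H^{-k}$ and twice that value. On each interval, use (13) and the minimum of $\psi_S$. The Lipschitz bound then gives
$$\mathbf E\,\psi_S(-N)\ge c\,\mathbf E\operatorname{Var}(V|S)-CH^{-k}.$$
As $j$ runs from $0$ to $r$, the index $1-j$ runs over all of $\mathbb Z_D$. Hence
$$\sum_{t=s+L}^{s+L+r}\mathbf E\big[|Z_t|-\hat A_t^\circ Z_t\big]\ge cH^{-2}\,\mathbf E\big\|b_s-\mathbf E[b_s|S]\big\|_2^2-CH^{-k}. \tag{14}$$

*The conditional variance is large.* In the expansion of $b_s$, collect the lags $j+Dki$ with $0\le j<r$ and $0\le i<kh$. All these lags are less than $kL$. We obtain
$$b_s=\sum_{j<r}\rho\lambda^jT_j(\delta_j-\delta_{j+1})+b',\qquad T_j=\sum_{i<kh}2^{-i}Y_{s-j-Dki},$$
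where $T_0,\dots,T_{r-1},b'$ are independent.

Each $T_j$ is uniform on $H^k$ points with spacing $4H^{-k}$. The $r$ vectors $\delta_j-\delta_{j+1}$ are linearly independent. So $b_s$ lies in any given ball of radius $\varrho\ge H^{-k}$ with probability at most $C\varrho^r$.

Take $\varrho=c'K^{-1/r}$ with $c'$ small. This is at least $H^{-k}$ when $C_2$ is large. Any $K$ balls of this radius contain $b_s$ with probability at most $1/2$. Since $\mathbf E[b_s|S]$ takes at most $K$ values,
$$\mathbf E\big\|b_s-\mathbf E[b_s|S]\big\|_2^2\ge\varrho^2/2 .$$

For large $C_2$, the right side of (14) is therefore at least $cH^{-2}K^{-2/r}$. Multiplying by $\Pr(\mathcal E)$ removes the conditioning and proves (12). ∎

## VI. Proofs of Main Results

*Proof of Theorem 1.* The matrices $P$ and $\hat P$ have the same closed classes and phases. Suppose a closed class $R$ has a phase with at least two letters. Then Lemma 2 and Proposition 1 apply to it, with a number $g_R$.

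Otherwise $R$ is a deterministic cycle. A code with $|R|$ states can then output the best reproduction of every letter. The same two bounds hold, with $g_R$ equal to the average distortion of this code.

List all phases as $\Phi_1,\Phi_2,\dots$. There are at most $m$ of them. The start-up routine works as follows.

1. The encoder sends $1$ while $X_t$ is transient. It sends $2$ at the first time $\tau$ at which $X_t$ is recurrent.
2. At time $\tau+i$, it sends $2$ if $X_{\tau+i}$ lies in the phase reached from $\Phi_i$ in $i$ steps, and sends $1$ otherwise.

The map $\Phi\mapsto\Phi^+$ is a permutation. So the second $2$ is sent at the unique $i$ for which $X_\tau\in\Phi_i$. Both ends then know the phase, and they enter the appropriate starting state of the code for that class. The routine adds at most $m+1$ states and ends almost surely. The state bounds follow from Proposition 1.

Let $p_R=\Pr(X_\tau\in R)$. Apply Proposition 1 from the end of the routine. The strong Markov property and the boundedness of $d$ give
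$$J(\pi_0,\gamma_n)\le\sum_Rp_Rg_R+C(\epsilon+\Delta).$$
For an arbitrary code, condition on $X_{[0,\tau]}$. Its continuation is a code for the source on the class entered. Lemma 2 and Fatou's lemma give
$$J^*(\pi_0)\ge\sum_Rp_Rg_R-C(\epsilon+\Delta).$$
Subtracting proves the distortion bound.

Step 1 makes at most $|\mathcal V|$ passes, each through at most $m(|\mathcal V||\hat{\mathbb X}|)^M$ backups. Steps 2 and 3 compute polynomially many projections and convex combinations in dimension at most $m$. Step 4 finds polynomially many vertices from known feasible points, which can be done by Gaussian elimination. Thus the operation count is polynomial. ∎

*Proof of Theorem 2.* Let $\kappa_0$ be the smallest positive entry of $P$. Let $N_x$ and $N_{xx'}$ count the training transitions out of $x$ and from $x$ to $x'$, respectively. Then $\hat P(x'|x)=N_{xx'}/N_x$ whenever $N_x>0$.

Each block of $m$ steps visits $x$ with conditional probability at least $\kappa_0^m$. By the Azuma–Hoeffding inequality, $N_x\ge cN$ for all $x$, except with probability $Ce^{-cN}\le\delta/2$.

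The difference $N_{xx'}-N_xP(x'|x)$ is a sum of $N$ martingale differences bounded by one. Except with probability $\delta/2$, all these sums have absolute value at most $\sqrt{2N\log(4m^2/\delta)}$.

Outside the two exceptional events,
$$\Delta\le C\sqrt{\log(2/\delta)/N}\le\kappa_0/2 ,$$
where the last step uses the lower bound on $N$. Transitions of probability zero are never observed. Hence $\hat P$ has the same zero entries as $P$, and $\kappa\ge\kappa_0/2$. The constants in Sections III and IV need only a lower bound on $\kappa$, so Theorem 1 gives the result. ∎

*Proof of Theorem 3.* Use the source of Section V, and take the least $h$ allowed by Lemma 8. Then
$$H\le CK^{2/(r(k-2))},\qquad L\le CH .$$
Sum the inequality of Lemma 8 over $s$. Each $R_t$ appears at most $D$ times, and each $e_t$ appears in at most $L+r$ of the inner sums. Therefore
$$\liminf_{T\to\infty}\frac1T\sum_{t<T}\Big(\frac{e_t}4+\mu R_t\Big)\ge\frac{cH^{-3}K^{-2/r}}{L}\ge cK^{-\frac2r-\frac8{r(k-2)}} .$$
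Choose $k$ with $8/(r(k-2))\le\eta$, and apply Lemma 6. ∎

## VII. Conclusion

Every finite Markov source has deterministic, time-invariant zero-delay codes that come within $\epsilon$ of the optimum with $\epsilon^{-r/2-o(1)}$ states. The exponent is optimal in the worst case. For irreducible sources, such codes can be learned from one sample path.

Several questions remain. We have not removed the factor $\exp(C\sqrt{\log(1/\epsilon)})$. The converse chooses both the source and the distortion measure, so a specific measure such as Hamming distortion may admit a smaller exponent. The constants depend on the smallest positive transition probability, and the sample size in Theorem 2 is not claimed to be optimal. Finally, the degree of the polynomial running time grows with $m$ and $M$, and we have not tested the algorithm numerically.

## Appendix A: Approximation by Polytopes

The following is a form of the theorem of Dudley [14] and of Bronshtein and Ivanov [15]. We include the standard proof because the algorithm uses its construction.

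**Lemma 9.** *Let $V\subset[0,B]^j$ be finite and nonempty, where $j\ge2$ and $0<\epsilon\le B$. There is $V'\subset V$ with $|V'|\le C(j)(B/\epsilon)^{(j-1)/2}$ such that every point of $V$ is within Euclidean distance $\epsilon$ of $\operatorname{conv}V'$.*

*Proof.* Put $R=B\sqrt j$ and $\delta=\sqrt{\epsilon R/2}$. Take a $\delta$-net, with at most $C(j)(R/\delta)^{j-1}$ points, of the sphere of radius $2R$ about the origin. Project each net point onto $\operatorname{conv}V$. By Carathéodory's theorem, each projection is a convex combination of at most $j+1$ points of $V$. Let $V'$ consist of all the points used.

Given a unit vector $u$, let $z$ maximize $\langle u,\cdot\rangle$ on $\operatorname{conv}V$. The ray from $z$ in direction $u$ meets the sphere at a point $y$, whose projection is $z$. Let $y'$ be a net point within $\delta$ of $y$. Let $z'$ be its projection, and let $u'$ be the unit vector in the direction $y'-z'$.

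Both the projection and the identity minus the projection are nonexpansive, and $|y-z|\ge R$. Hence $|z-z'|\le\delta$ and $|u-u'|\le2\delta/R$. Since $\langle u',z-z'\rangle\le0$,
$$\langle u,z-z'\rangle\le\langle u-u',z-z'\rangle\le2\delta^2/R=\epsilon .$$
So the support functions of $\operatorname{conv}V$ and $\operatorname{conv}V'$ differ by at most $\epsilon$ on unit vectors. This proves the claim. ∎

## Appendix B: Proof of Lemma 7

Put $\vartheta=2^{1/k}$. Grouping the terms of $F$ by their index modulo $k$ gives
$$F=\frac2H\sum_{i=0}^{k-1}\vartheta^{-i}a_i,$$
where the $a_i$ are independent and uniform on the $H$ odd integers in $(-H,H)$. For $G\ge1$, consider the lattice
$$\Lambda_G=\Big\{\Big(G^{k-1}\sum_{i<k}\vartheta^{-i}a_i,\ \frac{a_1}G,\dots,\frac{a_{k-1}}G\Big):a\in\mathbb Z^k\Big\},$$
which has determinant one.

Suppose a nonzero lattice vector has supremum norm at most one. Then $\sum_i|a_i|\le2kG$. Since $x^k-2$ is irreducible, $\sum_ia_i\vartheta^{k-1-i}$ is a nonzero algebraic integer. Its field norm has absolute value at least one, and each of its other $k-1$ conjugates has modulus at most $4kG$. So the first coordinate of the lattice vector has absolute value at least $\frac12(4k)^{1-k}$. Thus the shortest nonzero vector of $\Lambda_G$ is bounded below independently of $G$.

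Minkowski's second theorem [19, Ch. VIII] states that, for a lattice of determinant one, the successive minima in the supremum norm have product at most one. Consequently all successive minima of $\Lambda_G$ are bounded above in terms of $k$. Every point of $\mathbb R^k$ is therefore within some distance $R=R(k)$ of $\Lambda_G$ in this norm. It is within $2R$ of the coset of $2\Lambda_G$ on which all $a_i$ are odd.

Take $G=H/(8kR)$, which is at least one for large $h$. Given $z\in[-1,1]$, apply the last statement to the point $(G^{k-1}Hz/2,0,\dots,0)$. We obtain odd integers $a_i$ with
$$|a_i|\le2RG\quad(i\ge1),\qquad\Big|\sum_i\vartheta^{-i}a_i-\frac{Hz}2\Big|\le2RG^{1-k}.$$
These bounds imply $|a_0|\le H/2+2kRG<H$. So $a$ is a possible outcome, of probability $H^{-k}$, and its value of $F$ is within $C(k)H^{-k}$ of $z$.

For a suitable $C_1$, every open interval in $[-1,1]$ of length $C_1H^{-k}$ therefore has probability at least $H^{-k}$. An interval $I$ as in the lemma contains at least $|I|H^k/(2C_1)$ disjoint such intervals. ∎
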